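\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\p{{\mathbb P}}
\def\e{{\mathbb E}}
\def\r{{\mathbb R}}
\def\re{\operatorname{Re}}
\def\i{{\mathrm i}}
\def\d{{\mathrm d}}
\def\mm{{\mathcal M}}
\def\EE{{\mathcal E}}
\def\LL{{\mathfrak L}}
\def\one{{\mathbf 1}}
\def\oZ{\overline Z}

\title{\textbf{Solving the integral equation for exponential functionals of two L\'evy processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\xi$ and $\eta$ be independent L\'evy processes. Kuznetsov, Pardo and Savov showed that the law of $I=\int_0^\infty \exp(\xi_{t-})\d\eta_t$ satisfies an integral equation on $(0,\infty)$. We solve this equation for every $\xi$ and every spectrally negative $\eta$ for which $I$ converges. The solution is unique up to a constant, and it is the law of a classical functional $\int_0^\zeta\exp(\xi^*_t)\d t$ of a single killed L\'evy process. A formula of Spitzer type gives the exponent of $\xi^*$ and the Mellin transform of the positive part of $I$. The hypothesis on $\eta$ is sharp: if $\eta$ has positive jumps and a logarithmic moment, the representation fails for some $\xi$. When $\eta$ is a Brownian motion with drift, the exponent of $\xi^*$ is characterized by a quadratic difference equation. As applications we find the exact exponential rate of decay of the Mellin transform, and a necessary and sufficient condition for the density to be infinitely differentiable on $(0,\infty)$.

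\bigskip
\noindent{\it Keywords:} L\'evy processes, exponential functional, Mellin transform, ladder process, Bernstein-gamma functions.

\medskip
\noindent{\it AMS subject classification: 60G51.}
\end{abstract}

\section{Introduction}

The subject of this paper is the law of
\[
I=I(\xi,\eta):=\int_0^\infty e^{\xi_{t-}}\d\eta_t,
\]
where $\xi$ and $\eta$ are independent real-valued L\'evy processes. We ask only that $\xi$ drifts to $-\infty$ and that the integral converges. This law is the equilibrium of a generalized Ornstein-Uhlenbeck process \cite{LM}, and it governs the ruin of an insurer who invests in a risky asset \cite{Pa}.

The case $\eta_t=t$, which we call classical, is well understood. There the density satisfies an integral equation of Carmona, Petit and Yor \cite{CPY}, and the Mellin transform satisfies a recurrence of first order. Patie and Savov \cite{PS} solved this recurrence for every $\xi$, killed or not, in terms of the Wiener-Hopf factors of $\xi$.

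For random $\eta$ much less is known. The main general result of Kuznetsov, Pardo and Savov \cite[Theorem 1]{KPS} is an integral equation for the law of $I$ on $(0,\infty)$, obtained under first moment assumptions. Behme, Lindner and Reker \cite{BLR} observed that it requires $\eta$ to have no positive jumps or to be a subordinator. They gave an equation valid for all $\eta$, without moment assumptions and with killing allowed. When $\eta$ is a Brownian motion with drift, the equation leads in \cite[Theorem 2]{KPS} to a recurrence of second order for the Mellin transform, and \cite[Theorem 3]{KPS} shows that this transform decays at some exponential rate. To our knowledge these equations have been solved only in special situations, such as the examples of \cite{BLR,GP}, deterministic $\xi$, or strictly stable $\eta$.

Our first goal is to solve the equation when $\eta$ has no positive jumps. Theorem \ref{thm_main} constructs a L\'evy process $\xi^*$, killed at an exponential time $\zeta$, such that
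\begin{equation}\label{intro}
\p(I\in\d x\mid I>0)=\p\Big(\int_0^\zeta e^{\xi^*_\ell}\d\ell\in\d x\Big).
\end{equation}
It also identifies $\xi^*$, evaluates the Mellin transform, and shows that the equation has no other solution. Theorem \ref{thm_converse} shows that \eqref{intro} fails for some $\xi$ as soon as $\eta$ has positive jumps.

Our second goal is a complete treatment of $\eta_t=\mu t+\sigma B_t$. Here Theorem \ref{thm_BM} factorizes the second order recurrence of \cite{KPS}. This characterizes $\xi^*$ directly through the exponent of $\xi$, and determines the law of $I$ on the whole line. When $\eta$ has negative jumps our description is less complete: $\xi^*$ is given through finite-time distributions, and we do not compute $\p(I>0)$ or the law on $(-\infty,0)$.

The process $\xi^*$ is $\xi$ observed at the record times of $\int_0^te^{\xi_{u-}}\d\eta_u$. Observing a modulating process at record times is the idea behind the Wiener-Hopf factorization of Markov chains, see Rogers \cite{Ro}, where a quadratic matrix equation plays the role of our equation \eqref{quadratic}. The clock which makes the observed process a L\'evy process is that of Lamperti \cite{La}, and the relation between $I$ and the supremum of the integral is Paulsen's ruin formula \cite{Pa}. For classical functionals we rely on \cite{PS}.

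Section \ref{sec_solution} contains the solution and its converse, and Section \ref{sec_BM} treats Brownian motion with drift. In Section \ref{sec_app} we find the exact decay rate of the Mellin transform and the exact condition for smoothness of the density, for all spectrally negative $\eta$. We end with an algorithm for compound Poisson $\xi$.

\section{Solution of the integral equation for the law of $I(\xi,\eta)$}\label{sec_solution}

We begin with notation. Put
\[
Z_t:=\int_0^te^{\xi_{u-}}\d\eta_u,\qquad \oZ_t:=\sup_{u\le t}Z_u,\qquad \tau_x:=\inf\{t:Z_t>x\}.
\]

\begin{assumption}\label{ass}
Throughout, $\xi$ and $\eta$ are independent, and almost surely $\xi_t\to-\infty$ and $Z_t$ has a finite limit $I$.
\end{assumption}

By \cite{EM}, it suffices for this that $\xi_t\to-\infty$ and $\e\ln(1+|\eta_1|)<\infty$. We write $m$ for the law of $I$, $k$ for its density, and
\[
p:=\p(I>0),\qquad \mm(s):=\e[I^{s-1};I>0],\qquad \psi(s):=\ln\e[e^{s\xi_1}].
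\]
The Gaussian coefficient and L\'evy measure of $\eta$ are $\sigma_\eta$ and $\Pi_\eta$. A compound Poisson process has no drift unless we say so, and its jump rate may be zero.

We call $\eta$ \emph{spectrally negative} if it has no positive jumps and its paths are not monotone. Nothing is lost by excluding monotone paths, since then either $I\le0$ or $I$ is already classical. For such $\eta$ the exponent $\psi_\eta(z):=\ln\e[e^{z\eta_1}]$ is defined for $\re z\ge0$. The times $\beta_x:=\inf\{t:\eta_t>x\}$ form a possibly killed subordinator, whose Laplace exponent $\Phi$ satisfies $\psi_\eta(\Phi(w))=w$ for $\re w\ge0$, see \cite[Chapter VII]{Be}.

Let $\LL^{(\xi)}$ and $\LL^{(\eta)}$ be the generators of $\xi$ and $\eta$. For $x>0$ the generator of the generalized Ornstein-Uhlenbeck process is
\[
\LL f(x)=\LL^{(\xi)}(f\circ\exp)(\ln x)+\LL^{(\eta)}f(x).
\]
If $\eta$ has no positive jumps and $f$ is supported in $(0,\infty)$, this generator vanishes at every $x\le0$. Hence, by \cite[Corollary 3.4]{BLR}, the restriction $\nu$ of $m$ to $(0,\infty)$ satisfies
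\begin{equation}\label{E}
\int_{(0,\infty)}\LL f(x)\,\nu(\d x)=0\qquad\text{for all }f\in C_c^\infty(0,\infty).
\end{equation}
This is the weak form of the equation in \cite[Theorem 1]{KPS}, which is obtained from it by two integrations.

A L\'evy process $\xi^*$ with lifetime $\zeta$ has \emph{exponent} $\kappa$ if $\e[e^{s\xi^*_\ell};\ell<\zeta]=e^{-\ell\kappa(s)}$ for $s\in\i\r$. It is \emph{killed} if $\kappa(0)>0$. We denote its generator, including the killing term, by $\LL^*$, and we set
\begin{equation}\label{defX}
S_\ell:=\int_0^\ell e^{\xi^*_u}\d u\quad(\ell\le\zeta),\qquad X:=S_\zeta.
\end{equation}
A law on $(0,\infty)$ is \emph{classical} if it is the law of such an $X$, with or without killing.

The solution is expressed through the events
\[
A_t:=\big\{Z_t>(1-e^{\xi_t})\oZ_t\big\}.
\]
In words, $A_t$ occurs if replaying on $[t,2t]$ the increments of $(\xi,\eta)$ over $[0,t]$ would carry $Z$ to a new maximum. Define
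\begin{align}
H(\d y)&:=\int_0^\infty\p(\xi_t\in\d y;\,A_t)\,\frac{\d t}t,\qquad y\ne0,\label{defH}\\
q&:=\lim_{r\to\infty}\Phi(r)\exp\Big(-\int_0^\infty(1-e^{-rt})\,\p(A_t)\,\frac{\d t}t\Big).\label{defq}
\end{align}

\begin{theorem}\label{thm_main}
Let $\eta$ be spectrally negative. Then $0<p<1$, $\int(1\wedge|y|)H(\d y)<\infty$, and the limit $q$ exists in $(0,\infty)$. Moreover:
\begin{itemize}
\item[(i)] The function
\begin{equation}\label{kappa}
\kappa(s):=q\exp\Big(\int_\r(1-e^{sy})H(\d y)\Big),\qquad s\in\i\r,
\end{equation}
is the exponent of a killed L\'evy process $\xi^*$. With $X$ as in \eqref{defX}, we have $m(\d x)=p\,\p(X\in\d x)$ on $(0,\infty)$.
\item[(ii)] The finite signed measures on $(0,\infty)$ which solve \eqref{E} are exactly the multiples of the law of $X$.
\item[(iii)] For $-1<\re s\le0$,
\[
\mm(s+1)=p\,\Gamma(s+1)\,q^{-s}\exp\Big(\int_\r\Big(\frac{e^{sy}-1}{1-e^{-y}}-s\Big)H(\d y)\Big).
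\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm_converse}
Suppose that $\Pi_\eta((0,\infty))>0$ and $\e\ln(1+|\eta_1|)<\infty$. Then there is a L\'evy process $\xi$, with bounded jumps and negative mean, such that $p>0$ and the law of $I(\xi,\eta)$ given $I(\xi,\eta)>0$ is not classical.
\end{theorem}

We prove Theorem \ref{thm_main} in stages. After collecting some facts about classical functionals, we construct $\xi^*$, compare it at small times with $(\xi_{\beta_x})_{x\ge0}$, and compute its exponent.

For any classical $X$ and $b>0$ we have $X^b=b\int_0^\zeta e^{\xi^*_\ell}(X-S_\ell)^{b-1}\d\ell$. The Markov property then gives the familiar identity
\begin{equation}\label{moments}
\e[X^b]=b\,\e[X^{b-1}]\int_0^\infty\e[e^{b\xi^*_\ell};\ell<\zeta]\,\d\ell.
\end{equation}
Recall also that the exponent of every killed L\'evy process has the form \eqref{kappa}. There $q$ is the killing rate and $H$ is the L\'evy measure of the infinitely divisible variable $\xi^*_{\zeta-}$, see \cite[Chapter VI]{Be}. The next proposition is essentially due to Patie and Savov.

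\begin{proposition}\label{prop_classical}
Let $\xi^*$ be any killed L\'evy process, with exponent written as in \eqref{kappa}, and let $M(s):=\e[X^{s-1}]$.
\begin{itemize}
\item[(i)] $X$ has a density, and $\p(X\le x)\sim qx$ as $x\to0$. For $0<a<1$, $|M(a+\i v)|$ decays faster than every power of $v$ if and only if $\xi^*$ is not a killed compound Poisson process with strictly negative drift.
\item[(ii)] For $-1<\re s\le0$ we have $M(s+1)=\Gamma(s+1)e^{G(s)}$, where
\[
G(s):=-s\ln q+\int_\r\Big(\frac{e^{sy}-1}{1-e^{-y}}-s\Big)H(\d y).
\]
The function $sM(s)$ extends continuously to $\i\r$, where $sM(s)=\kappa(s)M(s+1)$. In particular the law of $X$ determines $\kappa$.
\item[(iii)] Uniformly in $a\in[0,1]$, and also for each $a>1$ with $M(a)<\infty$,
\[
\ln|M(a+\i v)|=-\frac\pi2v+\int_0^v\arg\kappa(\i u)\,\d u+O(\ln v),\qquad v\to+\infty.
\]
\item[(iv)] For $f\in C_c^\infty(0,\infty)$ and $\tilde f(s):=\int_0^\infty f(x)x^{-s-1}\d x$,
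\[
\e[f'(X)]=\frac1{2\pi\i}\int_{\i\r}\tilde f(s)\kappa(s)M(s+1)\,\d s=-\e\big[\LL^*(f\circ\exp)(\ln X)\big].
\]
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) is contained in \cite[Theorems 2.3, 2.4 and 2.15]{PS}. Note that the L\'evy process of that paper is $-\xi^*$.

(ii) The Wiener-Hopf factorization reads $\kappa(s)=\phi_+(-s)\phi_-(s)$, with the Bernstein functions
\[
\phi_\pm(z)=\sqrt q\exp\Big(\int_{\pm y>0}(1-e^{-z|y|})H(\d y)\Big).
\]
By \cite[Theorem 2.4]{PS}, for $-1<\re s<0$,
\[
M(s+1)=\Gamma(s+1)\,\frac{\phi_+(0)}{\phi_+(-s)}\,\frac{W_+(1-s)}{W_-(1+s)},
\]
where $W_\pm$ are the Bernstein-gamma functions of $\phi_\pm$. Their integral representation (\cite[Theorem 4.7]{PS}, \cite[Theorem 2.1]{MS}) can be written as
\[
\ln W_\pm(1+z)=z\ln\sqrt q+\int_{\pm y>0}\Big(\frac{e^{-z|y|}-1}{e^{|y|}-1}+z\Big)H(\d y),\qquad\re z>-1.
\]
Substitution gives the formula for $M$. The function $G$ is continuous on $-1\le\re s\le0$, and $e^{G(s-1)-G(s)}=\kappa(s)$ on $\i\r$. This gives the remaining claims.

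(iii) Put $b=a-1$. If $b>0$ and $M(a)<\infty$, then $\e[e^{b\xi^*_{\zeta-}}]<\infty$ by \eqref{moments}. Hence $\int_1^\infty e^{by}H(\d y)<\infty$, and the formula in (ii) extends analytically up to $\re s=b$. In all cases
\[
\re G(b+\i v)-G(b)=\int\frac{e^{by}(\cos vy-1)}{1-e^{-y}}H(\d y),
\]
while \eqref{kappa} gives
\begin{equation}\label{argint}
\int_0^v\arg\kappa(\i u)\,\d u=\int\frac{\cos vy-1}{y}H(\d y).
\end{equation}
Now $|e^{by}/(1-e^{-y})-1/y|\le C(1+e^{by}\one_{\{y>1\}})$, uniformly for $b\in[-1,0]$. Also $\int(1-\cos vy)H(\d y)=\ln|\kappa(\i v)/q|=O(\ln v)$. So the two integrals differ by $O(\ln v)$, and Stirling's formula finishes the proof.

(iv) The function $\tilde f$ is entire and decays rapidly in vertical strips, and $f(x)=\frac1{2\pi\i}\int_{c+\i\r}\tilde f(s)x^s\d s$ for every $c$. Thus $\e[f'(X)]=\frac1{2\pi\i}\int_{1+\i\r}\tilde f(s)sM(s)\d s$. Since $|\arg\kappa|\le\pi/2$, part (iii) shows that $sM(s)$ grows at most polynomially in $0\le\re s\le1$. We may therefore move the contour to $\i\r$ and apply (ii). The second equality holds because $\LL^*$ multiplies $y\mapsto e^{sy}$ by $-\kappa(s)$.
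\end{proof}

From here until the end of the proof of Theorem \ref{thm_main}, $\eta$ is spectrally negative. Then $\oZ$ is continuous, and we define
\[
L_t:=\int_0^te^{-\xi_u}\d\oZ_u,\qquad T_\ell:=\inf\{t:L_t>\ell\},\qquad\zeta:=L_\infty,\qquad\xi^*_\ell:=\xi_{T_\ell}\quad(\ell<\zeta).
\]

We need a few estimates on $\Phi$. Let
\[
\omega(\lambda):=\lambda+\sigma_\eta^2\lambda^2+\int_{(-1,0)}\min(\lambda|y|,\lambda^2y^2)\,\Pi_\eta(\d y).
\]
By convexity, $\lambda=O(\psi_\eta(\lambda))$ as $\lambda\to\infty$. The L\'evy-Khintchine formula therefore gives
\begin{equation}\label{omega}
|\psi_\eta(z)|\le C\omega(|z|)\le C'\psi_\eta(|z|)\qquad\text{for }\re z\ge0\text{ and }|z|\text{ large}.
\end{equation}
For $z,w$ in the closed right half-plane and $0<\delta<1$ we then have
\begin{gather}
|\Phi(z+w)-\Phi(z)|\le4\Phi(|w|),\qquad|\Phi(w)|\asymp\Phi(|w|)\quad(|w|\to\infty),\label{Phi1}\\
\limsup_{r\to\infty}\Phi(\delta r)/\Phi(r)\le C\sqrt\delta.\label{Phi2}
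\end{gather}
Indeed, the upper bounds in \eqref{Phi1} follow from $|1-e^{-wt}|\le4(1-e^{-|w|t})$. The lower bound follows from $|w|\le C'\psi_\eta(|\Phi(w)|)$ and the concavity of $\Phi$. For \eqref{Phi2}, put $K=\Phi(r)/\Phi(\delta r)$. Since $\omega(K\lambda)\le K^2\omega(\lambda)$, \eqref{omega} gives $r\le CK^2\delta r$ for large $r$.

\begin{lemma}\label{lem_compare}
Let $x=x(t):=1/\Phi(1/t)$. For every $c>0$, as $t\to0$, the times $T_{cx}$ and $\beta_{cx}$ are finite with probability tending to one, and $(T_{cx}-\beta_{cx})/t\to0$ in probability. In particular $T_0=0$ a.s.
\end{lemma}

\begin{proof}
Fix $K>0$. With probability tending to one, $\eta$ has no jump in $(-\infty,-1]$ before time $Kt$, so such jumps may be deleted when we estimate paths on $[0,Kt]$. What remains is the sum of a drift, a square integrable martingale carrying the Gaussian part and the jumps in $(-x,0)$, and the compensated sum of the jumps in $(-1,-x]$. We use Doob's inequality for the second part and total variation for the other two. For predictable $h$ with $|h|\le\epsilon$ this gives
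\[
\e\sup_{u\le Kt}\Big|\int_0^uh\,\d\eta\Big|\le C\epsilon x\Big(Kt\,\omega(1/x)+\sqrt{Kt\,\omega(1/x)}\Big)\le C_K\,\epsilon x,
\]
because $t\,\omega(1/x)$ is bounded by \eqref{omega}.

Apply this with $h=1$, and with $h_u=e^{\xi_{u-}}-1$ truncated at $\pm\epsilon$. As $\sup_{u\le Kt}|\xi_u|\to0$, we find that $\sup_{u\le Kt}|\eta_u|/x$ is tight and that $\sup_{u\le Kt}|Z_u-\eta_u|/x\to0$ in probability. Since $|L_u-\oZ_u|\le\oZ_u\sup_{v\le u}|e^{-\xi_v}-1|$, it follows that
\[
x^{-1}\sup_{u\le Kt}\Big|L_u-\sup_{v\le u}\eta_v\Big|\to0\qquad\text{in probability}.
\]
Let $0<\epsilon<c$. If this quantity is less than $\epsilon$ and $\beta_{(c+\epsilon)x}\le Kt$, then both $T_{cx}$ and $\beta_{cx}$ lie in $[\beta_{(c-\epsilon)x},\beta_{(c+\epsilon)x}]$. Now
\[
\e\exp(-\delta\beta_{bx}/t)=\exp\big(-b\,\Phi(\delta/t)/\Phi(1/t)\big).
\]
By \eqref{Phi2}, $\limsup_{t\to0}\p(\beta_{(c+\epsilon)x}>Kt)$ tends to zero as $K\to\infty$. The length of the above interval is distributed as $\beta_{2\epsilon x}$, and $\e\exp(-\beta_{2\epsilon x}/t)=e^{-2\epsilon}$. We conclude by letting $K\to\infty$ and then $\epsilon\to0$.
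\end{proof}

\begin{lemma}\label{lem_ladder}
The pair $(T_\ell,\xi^*_\ell)_{\ell<\zeta}$ is a bivariate L\'evy process killed at a strictly positive rate. With the notation \eqref{defX} we have $\oZ_t=S_{L_t}$. Finally, $0<p<1$ and $\p(I>x)=p\,\p(X>x)$ for $x\ge0$.
\end{lemma}

\begin{proof}
Let $R$ be a stopping time, and use primes for objects built from the increments of $(\xi,\eta)$ after $R$. On $\{R<\infty\}$ we have $Z_{R+t}=Z_R+e^{\xi_R}Z'_t$. If also $Z_R=\oZ_R$, then
\begin{equation}\label{restart}
\oZ_{R+t}=\oZ_R+e^{\xi_R}\oZ'_t,\qquad L_{R+t}=L_R+L'_t.
\end{equation}
This applies to $R=T_\ell$, because $\oZ$ increases immediately after $T_\ell$ and $Z$ is right-continuous. Hence $T_{\ell+u}=T_\ell+T'_u$ and $\xi^*_{\ell+u}=\xi^*_\ell+(\xi^*_u)'$. The pair is right-continuous and starts from $(0,0)$, so it is a possibly killed L\'evy process. A change of variables gives $\oZ_t=\int_0^te^{\xi_u}\d L_u=S_{L_t}$, and so $\oZ_\infty=X$.

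As $Z$ has no positive jumps, $I=x+e^{\xi_{\tau_x}}I'$ on the event $\{\tau_x<\infty\}=\{X>x\}$. This event contains $\{I>x\}$, so $\p(I>x)=p\,\p(X>x)$.

Given $\xi$, the variables $Z_1$ and $I-Z_1$ are independent, and $Z_1$ is infinitely divisible with a Gaussian part or with negative jumps. Thus $Z_1$ is unbounded below \cite[Theorem 24.7]{Sa}, and $\p(I<0)>0$. If $\eta$ has unbounded variation, $Z_1$ is also unbounded above, so $p>0$. Otherwise $\eta_t=ct-V_t$, with $c>0$ and $V$ a driftless subordinator. Given $\xi$, the variable $\int_0^\infty e^{\xi_{t-}}\d V_t$ is then nonnegative, infinitely divisible and driftless. Its support contains $0$, so again $p>0$.

If there were no killing, the $T_\ell$ would be finite and tend to infinity. Then $I=\lim Z_{T_\ell}\ge0$ a.s., which we have just excluded.
\end{proof}

For $r\ge0$ and $s\in\i\r$ put $\EE_t:=e^{-rt+s\xi_t}$ and $\EE_\infty:=0$. Let $\kappa(r,s)$ be the bivariate exponent, so that $\e[\EE_{T_\ell}]=e^{-\ell\kappa(r,s)}$.

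\begin{lemma}\label{lem_asym}
If $r\ge0$ and $s\in\i\r$ vary in such a way that $|r-\psi(s)|\to\infty$, then $\kappa(r,s)/\Phi(r-\psi(s))\to1$.
\end{lemma}

\begin{proof}
Put $w=r-\psi(s)$, $t=1/|w|$ and $x=1/\Phi(|w|)$. The martingale $e^{wu}\EE_u$ has mean $1$ and variance $e^{-2u\re\psi(s)}-1\le e^{2u/t}-1$. By Doob's inequality, $\e\sup_{u\le\epsilon t}|\EE_u-1|\le C\sqrt\epsilon$ for $\epsilon\le1$, with an absolute constant $C$.

Lemma \ref{lem_compare} and the strong Markov property at $T_{cx}\wedge\beta_{cx}$ now give $\e|\EE_{T_{cx}}-\EE_{\beta_{cx}}|\to0$. Since $\beta$ is independent of $\xi$, we obtain
\[
e^{-cx\kappa(r,s)}-e^{-cx\Phi(w)}\to0\qquad\text{for every }c>0.
\]
Integration against $e^{-c}\d c$ yields $(1+x\kappa(r,s))^{-1}-(1+x\Phi(w))^{-1}\to0$. By \eqref{Phi1}, $|x\Phi(w)|$ stays away from $0$ and $\infty$, and the claim follows.
\end{proof}

The next lemma is an analogue of the Spitzer-Fristedt formula, with $A_t$ in place of the event that a L\'evy process is positive. Its proof splits the path at the last record, in the spirit of Greenwood and Pitman \cite{GrP}.

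\begin{lemma}\label{lem_spitzer}
For $r>0$ and $s\in\i\r$,
\[
\frac{\partial_r\kappa(r,s)}{\kappa(r,s)}=\int_0^\infty e^{-rt}\,\e[e^{s\xi_t};A_t]\,\d t.
\]
\end{lemma}

\begin{proof}
Write $\kappa_r=\kappa(r,s)$, $U(x)=\e[\EE_{\tau_x}]$ and $D_t=e^{-\xi_t}(\oZ_t-Z_t)$. Then $A_t=\{S_{L_t}>D_t\}$. We have $\{L_t>\ell\}=\{t>T_\ell\}$, and by \eqref{restart} the pair $(L-\ell,D)$ after time $T_\ell$ is an independent copy of $(L,D)$. Hence there is a finite complex measure $\varrho$ on $[0,\infty)$ such that
\begin{equation}\label{product}
\e\int_0^\infty\EE_t\,\one_{\{L_t\in\d\ell,\ D_t\in\d x\}}\,\d t=e^{-\ell\kappa_r}\d\ell\,\varrho(\d x).
\end{equation}
We express both sides of the lemma through $\int U\,\d\varrho$.

After time $t$, the process $Z$ first exceeds $\oZ_t$ at time $t+\tau'_{D_t}$, and $L$ does not move in between. So on $\{L_t\le\ell\}$ the conditional mean of $\EE_{T_\ell}$, given the past at time $t$, is $\EE_tU(D_t)e^{-(\ell-L_t)\kappa_r}$. Since $T_\ell=\int_0^\infty\one_{\{L_t\le\ell\}}\d t$, formula \eqref{product} gives
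\[
-\partial_re^{-\ell\kappa_r}=\e[T_\ell\,\EE_{T_\ell};\ell<\zeta]=\ell e^{-\ell\kappa_r}\int U\,\d\varrho.
\]
Thus $\partial_r\kappa_r=\int U\,\d\varrho$.

Next, on $\{j\epsilon<L_t\le(j+1)\epsilon\}$ replace $A_t$ by $\{S_{j\epsilon}>D_t\}$. The indicators converge to that of $A_t$ as $\epsilon\to0$, because $S$ is continuous and increasing. The strong Markov property at $T_{j\epsilon}$, formula \eqref{product} and dominated convergence give
\begin{align*}
\e\int_0^\infty\EE_t\one_{A_t}\d t
&=\lim_{\epsilon\to0}\sum_{j\ge0}\e\big[\EE_{T_{j\epsilon}}\,\varrho([0,S_{j\epsilon}))\big]\int_0^\epsilon e^{-\ell\kappa_r}\d\ell\\
&=\int\varrho(\d x)\,\e\int_0^\zeta\EE_{T_\ell}\one_{\{S_\ell>x\}}\d\ell.
\end{align*}
The innermost integral equals $\int_{\tau_x}^\infty\EE_t\,\d L_t$. By \eqref{restart} with $R=\tau_x$, its mean is $U(x)/\kappa_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
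Integrate the identity of Lemma \ref{lem_spitzer} in $r$. For $s=0$, monotone convergence and $\kappa(0,0)>0$ show that $\int_1^\infty\p(A_t)\d t/t<\infty$. Together with $\e[1\wedge|\xi_t|]=O(\sqrt t)$, this proves that $\int(1\wedge|y|)H(\d y)<\infty$. For all $s\in\i\r$ we then obtain
\[
\kappa(0,s)=\kappa(r,s)\exp\Big(-\int_0^\infty(1-e^{-rt})\,\e[e^{s\xi_t};A_t]\,\frac{\d t}t\Big).
\]
By Lemma \ref{lem_asym} and \eqref{Phi1}, $\kappa(r,s)\sim\Phi(r)$ as $r\to\infty$. Taking $s=0$, we see that the limit \eqref{defq} exists and equals $\kappa(0,0)$. Dividing the identity for $s$ by the one for $0$ and letting $r\to\infty$, we see that $\kappa(0,s)$ is the function \eqref{kappa}. Now (i) follows from Lemma \ref{lem_ladder}, and (iii) from Proposition \ref{prop_classical}(ii).

It remains to prove (ii). The law of $X$ solves \eqref{E} by (i). Let $\nu$ be any finite signed solution, and take $z>0$ and $f\in C_c^\infty(z,\infty)$. For $t\le\tau_z$ the random function $f_t(x):=f(Z_t+e^{\xi_t}x)$ belongs to $C_c^\infty(0,\infty)$. By It\^o's formula and the independence of $\xi$ and $\eta$, for each $x>0$ the process
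\[
f_t(x)-\int_0^t(\LL f_u)(x)\,\d u,
\]
stopped at $\tau_z$, is a local martingale. Let $R_n=n\wedge\tau_z\wedge\inf\{t:|Z_t|+|\xi_t|>n\}$. Before $R_n$ the functions $\LL f_u$ are uniformly bounded. So we may take expectations at $R_n$ and integrate against $\nu$, and \eqref{E} gives $\int f\,\d\nu=\e\int f_{R_n}\d\nu$.

Let $n\to\infty$. On $\{\tau_z=\infty\}$ we have $I\le z$, so $f_{R_n}(x)\to f(I)=0$. Therefore
\[
\int f\,\d\nu=\e\Big[\int f(z+e^{\xi_{\tau_z}}x)\,\nu(\d x);\ \tau_z<\infty\Big].
\]
Letting $f$ increase to $\one_{(z,\infty)}$, we get $\nu((z,\infty))=\nu((0,\infty))\,\p(X>z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_converse}]
Every $X$ with a classical law has the following properties.
\begin{itemize}
\item[(a)] $\p(X\le x)=O(x)$ as $x\to0$.
\item[(b)] For each $x>0$ there is a measure $\gamma$ on $\r$, of mass at most one, whose Fourier transform satisfies $\e[(X-x)^{\i u};X>x]=\hat\gamma(u)\,\e[X^{\i u}]$ for $u\in\r$.
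\item[(c)] If all moments of $X$ are finite, then $n\e[X^{n-1}]/\e[X^n]$ is nondecreasing in $n$.
\end{itemize}
Property (a) follows from Proposition \ref{prop_classical}(i), since additional killing only decreases $X$. Property (b) is the strong Markov property at the time when $S$ reaches $x$. In (c) the ratio equals $\kappa(n)$ by \eqref{moments}, and a positive concave sequence is nondecreasing.

Given $\xi$, the variable $I$ is infinitely divisible with positive jumps, so $p>0$. Assume, for a contradiction, that the law of $I$ given $I>0$ is classical for every $\xi$ with bounded jumps and negative mean.

\smallskip
\emph{Step 1: $\eta$ is not compound Poisson.} Otherwise let $\lambda$ be its rate and take $\xi_t=-2\lambda t$. Then $I=e^{-2\lambda R}Y$, where $R$ is the first jump time of $\eta$ and $Y$ is independent of $R$. Hence $\p(0<I\le x)\ge c\sqrt x$ for small $x$, contrary to (a).

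Let ${\mathbf e}_b$ be an independent exponential time of rate $b$. By Step 1 and \cite[Proposition I.15]{Be}, $\eta_{{\mathbf e}_b}$ has no atoms.

\smallskip
\emph{Step 2: for every $b>0$, $\eta_{{\mathbf e}_b}$ conditioned to be positive is exponential.} Let $W$ be the random walk which jumps by $+1$ at rate $b/2$ and by $-1$ at rate $b$. Its overall maximum $N$ satisfies $\p(N=n)=2^{-n-1}$ for $n\ge0$. From any site, $W$ steps up at rate $b/2$, and steps down never to return at rate $b/2$. So the total time spent at $N$ is exponential of rate $b$ and independent of $N$.

Take $\xi=yW$ with $y\ge1$. The functional is
\[
I_y=\sum_{j\le N}e^{jy}\Delta_j,\qquad\Delta_j:=\int_0^\infty\one_{\{W_{t-}=j\}}\d\eta_t.
\]
The $\Delta_j$ with $j\le0$ are identically distributed with a finite logarithmic moment, so $\sum_je^j|\Delta_j|<\infty$ a.s. Therefore $e^{-Ny}I_y\to\Delta:=\Delta_N$ a.s.\ as $y\to\infty$. Here $\Delta$ is independent of $N$ and distributed as $\eta_{{\mathbf e}_b}$.

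Fix $x>0$, and put $g(u)=\e[\Delta^{\i u};\Delta>0]$ and $g_x(u)=\e[(\Delta-x)^{\i u};\Delta>x]$. Summing over the values of $N$, we find that as $y\to\infty$
\begin{align*}
\e[I_y^{\i u};I_y>0]&=\frac{g(u)}{2-e^{\i uy}}+o(1),\\
\e[(I_y-x)^{\i u};I_y>x]&=\frac{g_x(u)}2+\frac{e^{\i uy}g(u)}{2(2-e^{\i uy})}+o(1).
\end{align*}
The errors are bounded and tend to zero for each $u$. The measures $\gamma_y$ provided by (b) thus satisfy
\[
\hat\gamma_y(u)g(u)=g_x(u)+\tfrac12e^{\i uy}\big(g(u)-g_x(u)\big)+o(1).
\]
Along a subsequence, $\gamma_y$ and $\gamma_y(y+\cdot)$ have vague limits $\gamma^0$ and $\gamma^1$. Integrate the last relation against $\varphi(u)$ and against $e^{-\i uy}\varphi(u)$, for $\varphi\in C_c(\r)$. The Riemann-Lebesgue lemma gives
\[
\hat\gamma^0g=g_x,\qquad2\hat\gamma^1g=g-g_x.
\]
Since $g(0)>0$, the Fourier transform of the positive measure $\gamma^0+2\gamma^1$ equals one near the origin. So this measure is $\delta_0$, and $g_x$ is a constant multiple of $g$. As $x$ is arbitrary, this is the lack of memory property. Hence
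\[
\p(\eta_{{\mathbf e}_b}>x)=p_be^{-\alpha_bx},\qquad x\ge0.
\]

\emph{Step 3: the form of $\eta$.} As $b\to\infty$, we have $b\,\p(\eta_{{\mathbf e}_b}>x)\to\Pi_\eta((x,\infty))$ at continuity points $x>0$. Using two such points at which the limit is positive, we see that $bp_b$ and $\alpha_b$ have finite limits $\lambda>0$ and $\alpha$. Thus $\Pi_\eta((x,\infty))=\lambda e^{-\alpha x}$, and $\alpha>0$. Moreover
\[
\int_0^\infty e^{-t}\,\p(\eta_t>0)\,\frac{\d t}t=\int_1^\infty p_b\,\frac{\d b}b<\infty.
\]
By Rogozin's criterion \cite[Theorem VI.12]{Be}, $\eta$ does not enter $(0,\infty)$ immediately. Neither does the process obtained by removing its positive jumps, which is therefore nonincreasing \cite[Theorem VII.1]{Be}. So $\eta$ is a compound Poisson process with exponential jumps of parameter $\alpha$, minus a subordinator.

\smallskip
\emph{Step 4: such an $\eta$ violates (c).} Take $\xi_t=-yP_t$, where $P$ is a standard Poisson process. All moments of the positive part of $I$ are finite, as one sees by discarding the subordinator. The process $Z$ can pass above $0$ only by an exponential jump. So on $\{\tau_0<\infty\}$, which contains $\{I>0\}$,
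\[
I=e^{\xi_{\tau_0}}({\mathbf e}_\alpha+I'),
\]
where $\xi_{\tau_0}$, ${\mathbf e}_\alpha$ and the copy $I'$ of $I$ are independent. Put
\[
\mu_n=\e[I^n;I>0],\qquad v_n=\e[({\mathbf e}_\alpha+I)^n;{\mathbf e}_\alpha+I>0],\qquad F(n)=\sum_{j\ge0}a_je^{-jny},
\]
where $a_j=\p(\tau_0<\infty,P_{\tau_0}=j)$. Then $\mu_n=F(n)v_n$. Integration by parts in ${\mathbf e}_\alpha$ gives $v_n-\mu_n=nv_{n-1}/\alpha$. Consequently, as $n\to\infty$,
\[
\frac{n\mu_{n-1}}{\alpha\mu_n}=\frac{F(n-1)}{F(n)}\big(1-F(n)\big)=1-a_0+\frac{a_1}{a_0}\big((1-a_0)e^y-1\big)e^{-ny}+O(e^{-2ny}).
\]
Here $a_1>0$, and $a_0\in(0,1)$ does not depend on $y$. If $e^y>1/(1-a_0)$, the sequence approaches its limit strictly from above. This contradicts (c).
\end{proof}

\section{The case of Brownian motion with drift}\label{sec_BM}

Now let $\eta_t=\mu t+\sigma B_t$ with $\sigma>0$. Assumption \ref{ass} then holds for every $\xi$ which drifts to $-\infty$. Theorem \ref{thm_main} applies to both $\eta$ and $-\eta$, so both halves of the law of $I$ are classical. We write $q_\mu$ and $q_{-\mu}$ for the two killing rates. If
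\begin{equation}\label{expmom}
\e[e^{-\xi^*_1};1<\zeta]<\infty,
\end{equation}
then the exponent $\kappa$ is continuous and $O(1+|s|^2)$ in the strip $-1\le\re s\le0$, and analytic inside it.

\begin{theorem}\label{thm_BM}
The process $\xi^*$ of Theorem \ref{thm_main} satisfies \eqref{expmom} and
\begin{equation}\label{quadratic}
\kappa(s)\Big(\mu+\frac{\sigma^2}2\kappa(s-1)\Big)=-\psi(s),\qquad s\in\i\r.
\end{equation}
It is, in law, the only killed L\'evy process with these two properties. Furthermore, $p=q_{-\mu}/(q_\mu+q_{-\mu})$.
\end{theorem}

\begin{proof}
We start with \eqref{expmom}. Fix a probability density $\varphi\in C_c^\infty(0,\infty)$ and put $Q(\epsilon)=\epsilon^{-1}\e[\varphi(X/\epsilon)]$. By Proposition \ref{prop_classical}(i), $Q(\epsilon)\to q$ as $\epsilon\to0$.

Let $\chi$ vanish near $0$ and satisfy $\chi''(x)=\varphi(x)-2\varphi(2x)$. It is constant near infinity, so we may use $f(x)=\chi(x/\epsilon)-\chi(x)$ in \eqref{E}. The terms containing $\LL^{(\xi)}$ and $\mu$ are bounded in $\epsilon$. Hence so is
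\[
\epsilon^{-2}\e[\chi''(X/\epsilon)]=\epsilon^{-1}\big(Q(\epsilon)-Q(\epsilon/2)\big).
\]
Summing over dyadic scales, we get $Q(\epsilon)\le q+C\epsilon$.

For a lower bound on $Q$, let $\theta_x=\zeta\wedge\inf\{\ell:S_\ell>x\}$, so that $\theta_x=\int_0^{x\wedge X}\exp(-\xi^*_{\theta_z})\d z$. Killing occurs at rate $q$, so $\p(X\le x)=q\,\e[\theta_x]$. This has two consequences. First, $X$ has density $q\,\e[\exp(-\xi^*_{\theta_x});X>x]$. Second, $\e[\theta_x]\sim x$, so the almost sure convergence $\theta_x/x\to1$ holds also in $L^1$.

Let $g_n\in C_b^2(\r)$ satisfy $0\le g_n(y)\le e^{-y}$, with equality on the right for $y\ge-n$. By Dynkin's formula, as $x\to0$,
\[
\e[g_n(\xi^*_{\theta_x});X>x]=1+\e\int_0^{\theta_x}\LL^*g_n(\xi^*_\ell)\,\d\ell=1+x\,\LL^*g_n(0)+o(x).
\]
It follows that
\[
Q(\epsilon)\ge q+q\epsilon\,\LL^*g_n(0)\int x\varphi(x)\d x+o(\epsilon).
\]
So $\LL^*g_n(0)$ is bounded above uniformly in $n$. Letting $n\to\infty$, we see that the L\'evy measure of $\xi^*$ integrates $e^{-y}$ over $(-\infty,-1)$. This is \eqref{expmom}.

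Now let $\xi^*$ be an arbitrary killed L\'evy process satisfying \eqref{expmom}, and let $f\in C_c^\infty(0,\infty)$. Apply Proposition \ref{prop_classical}(iv) to $f'$, whose transform is $(s+1)\tilde f(s+1)$. Moving the contour as in the proof of that proposition, we get
\begin{align*}
\e[f''(X)]&=\frac1{2\pi\i}\int_{1+\i\r}\tilde f(s)\,\kappa(s-1)\,sM(s)\,\d s\\
&=\frac1{2\pi\i}\int_{\i\r}\tilde f(s)\,\kappa(s-1)\kappa(s)M(s+1)\,\d s.
\end{align*}
Since $\LL^{(\xi)}$ multiplies $e^{sy}$ by $\psi(s)$, this gives
\[
\e[\LL f(X)]=\frac1{2\pi\i}\int_{\i\r}\tilde f(s)M(s+1)\Big[\psi(s)+\mu\kappa(s)+\frac{\sigma^2}2\kappa(s)\kappa(s-1)\Big]\d s.
\]
The function $M(s+1)$ is bounded and has no zeros on $\i\r$, and the bracket is continuous and of polynomial growth. Hence the law of $X$ solves \eqref{E} if and only if \eqref{quadratic} holds. By Theorem \ref{thm_main}(ii), and because the law of $X$ determines $\kappa$, this proves both \eqref{quadratic} and the uniqueness.

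Finally, given $\xi$, the variable $I$ is Gaussian with variance $\sigma^2J$, where $J=\int_0^\infty e^{2\xi_t}\d t$. Property (a) of classical laws gives $\e[J^{-1/2}]<\infty$, so $k$ is continuous on $\r$. Proposition \ref{prop_classical}(i) now yields $k(0)=pq_\mu=(1-p)q_{-\mu}$.
\end{proof}

\begin{remark}
Together with $s\mm(s)=\kappa(s)\mm(s+1)$, equation \eqref{quadratic} is a factorized form of the recurrence
\[
\frac{\psi(s)}s\mm(s+1)+\mu\mm(s)+\frac{\sigma^2}2(s-1)\mm(s-1)=0.
\]
The latter was proved in \cite{KPS} for $\xi$ with a finite mean and a positive exponential moment.
\end{remark}

\begin{remark}
The case $\mu=0$ provides a check on \eqref{defH} and \eqref{defq}. Given $\xi$, the process $Z$ is a time-changed Brownian motion, so $\oZ_t/(2\oZ_t-Z_t)$ is uniform on $(0,1)$. Thus $\p(A_t\mid\xi)=1/(1+e^{-\xi_t})$. For $\xi_t=-t$ and $\sigma^2=2$ the formulas give
\[
\kappa(s)=\sqrt2\,\frac{\Gamma(1+s/2)}{\Gamma((1+s)/2)}.
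\]
Then $\kappa(s)\kappa(s-1)=s$ and $pq=1/\sqrt{2\pi}$, in agreement with the fact that $I$ is standard normal.
\end{remark}

\section{Applications}\label{sec_app}

\subsection{Decay of the Mellin transform and smoothness of $k(x)$}

We return to a general spectrally negative $\eta$. The first result replaces the unspecified rate in \cite[Theorem 3]{KPS} by the exact one. Its statement involves only the exponents of $\xi$ and $\eta$.

\begin{theorem}\label{thm_decay}
Let $\eta$ be spectrally negative. For every $a>0$ with $\mm(a)<\infty$, and in particular for $0<a\le1$,
\[
\ln|\mm(a+\i v)|=-\frac\pi2v+\int_0^v\arg\Phi\big(1-\psi(\i u)\big)\,\d u+o(v),\qquad v\to+\infty.
\]
If $\sigma_\eta>0$, the integrand may be replaced by $\frac12\arg(1-\psi(\i u))$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm_main} and Proposition \ref{prop_classical}(iii), the formula holds with the integrand $\arg\kappa(\i u)$. All three integrands are bounded, and we must show that their integrals differ by $o(v)$.

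Suppose that $\xi$ is not compound Poisson. Then $\xi_{{\mathbf e}_1}$ has no atoms, and Wiener's lemma gives $\int_0^v|1-\psi(\i u)|^{-2}\d u=o(v)$. So for each $K$ the set $\{u>0:|\psi(\i u)|\le K\}$ has density zero. As $|\psi(\i u)|\to\infty$, Lemma \ref{lem_asym} and \eqref{Phi1} give $\kappa(\i u)\sim\Phi(1-\psi(\i u))$. This proves the first claim. If $\sigma_\eta>0$, then $\psi_\eta(z)\sim\sigma_\eta^2z^2/2$ in the right half-plane. Hence $\Phi(w)\sim\sqrt{2w}/\sigma_\eta$, which proves the second.

If $\xi$ is compound Poisson, then $\xi^*$ stays at $0$ for a positive time. So $\kappa$, $\Phi(1-\psi)$ and $1-\psi$ are all exponents of killed compound Poisson processes. For such an exponent the measure $H$ in \eqref{kappa} is finite, and \eqref{argint} is $o(v)$ by dominated convergence.
\end{proof}

\begin{corollary}
Let $\eta$ and $a$ be as in Theorem \ref{thm_decay}, and put
\[
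\Theta:=\frac\pi2-\limsup_{v\to\infty}\frac1v\int_0^v\arg\Phi\big(1-\psi(\i u)\big)\,\d u.
\]
The bound $\mm(a+\i v)=O(e^{-b|v|})$ holds for all $b<\Theta$ and for no $b>\Theta$. If $\Theta>0$, then $k$ extends analytically from $(0,\infty)$ to the sector $|\arg x|<\Theta$. If $\sigma_\eta>0$, then $\Theta$ depends on $\xi$ only and lies in $[\pi/4,3\pi/4]$. The value $\pi/4$ is attained for $\xi_t=-t$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm_decay} with Mellin inversion and $|\arg(1-\psi(\i u))|<\pi/2$.
\end{proof}

Smoothness of $k$ away from zero was proved in \cite{KPS} for Brownian $\eta$, and in \cite{PS} for $\eta_t=t$ apart from one exceptional class of $\xi$. For spectrally negative $\eta$ we can give a complete answer.

\begin{theorem}\label{thm_smooth}
Let $\eta$ be spectrally negative. Then $k$ fails to be infinitely differentiable on $(0,\infty)$ if and only if $\xi$ and $\eta$ are both compound Poisson processes with drift and the drift of $\xi$ is strictly negative.
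\end{theorem}

\begin{proof}
Call $\xi^*$ exceptional if it is a killed compound Poisson process with drift $-c<0$. Equivalently, $\xi^*_\ell=-c\ell$ on some initial random interval.

If $\xi^*$ is not exceptional, Proposition \ref{prop_classical}(i) and Mellin inversion give $k\in C^\infty(0,\infty)$. Suppose that it is exceptional, with L\'evy measure $\Pi^*$, and put $\Lambda=q+\Pi^*(\r)$. By Proposition \ref{prop_classical}(iv), the density $K$ of $\ln X$ satisfies
\[
K'(y)=\frac{\Lambda-e^{-y}}{c-e^{-y}}\,K(y)-\frac1{c-e^{-y}}\,(\Pi^**K)(y),\qquad y\ne-\ln c,
\]
in the sense of distributions. On $|y+\ln c|>1$ both coefficients and all their derivatives are bounded. If $K$ were smooth, induction on $n$ would therefore give $K^{(n)}\in L^1(\r)$ for all $n$. Then $M(1+\i v)$ would decay faster than every power, contrary to parts (i) and (iii) of Proposition \ref{prop_classical}. So $k$ is smooth exactly when $\xi^*$ is not exceptional.

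Suppose that $\eta$ is compound Poisson with drift $d$, where necessarily $d>0$. Then $L_t=dt$ and $\xi_t=\xi^*_{dt}$ until the first jump of $\eta$. So $\xi^*$ is exceptional if and only if $\xi$ is compound Poisson with strictly negative drift. It remains to show that an exceptional $\xi^*$ forces $\eta$ to be of this form.

As long as $\xi^*_\ell=-c\ell$, we have $e^{\xi^*_\ell}=1-cS_\ell$. Hence there is $x_0>0$ such that
\[
\p\big(\tau_x<\infty,\ e^{\xi_{\tau_x}}=1-cx\big)\ge\tfrac34,\qquad0\le x\le2x_0.
\]
As $t\to0$, with probability tending to one we have $t<\tau_{x_0}$ and $e^{-\xi_t}(x_0-Z_t)\le2x_0$. By the Markov property at time $t$,
\[
\p\big(\tau_{x_0}<\infty,\ e^{\xi_{\tau_{x_0}}}=e^{\xi_t}-c(x_0-Z_t)\big)\ge\tfrac34-o(1).
\]
Intersecting the two events, we get $\p(e^{\xi_t}+cZ_t=1)>0$ for small $t$. But if $\sigma_\eta>0$ or $\Pi_\eta$ is infinite, then given $\xi$ the variable $Z_t$ is infinitely divisible with a Gaussian part or an infinite L\'evy measure. It then has no atoms \cite[Theorem 27.4]{Sa}. So $\eta$ is compound Poisson with drift.
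\end{proof}

\begin{remark}
The function $x\mapsto\p(\tau_x<\infty)=\p(X>x)$ is the ruin probability in the annuity model with business process $-\eta$ and asset price $e^{-\xi}$. For geometric Brownian prices and business processes of bounded variation, it is shown to be $C^2$ under further hypotheses in \cite{AK,KP}. Theorems \ref{thm_main} and \ref{thm_smooth} give its Mellin transform and decide when it is $C^\infty$, for arbitrary L\'evy prices satisfying Assumption \ref{ass}.
\end{remark}

\subsection{Case study: compound Poisson $\xi$}

The uniqueness in Theorem \ref{thm_BM} can be used to compute $\xi^*$. Let $\xi$ be compound Poisson, with an arbitrary L\'evy measure $\Pi_\xi$ of mass $\lambda$, and let $\eta_t=\mu t+\sqrt2B_t$. Other values of $\sigma$ follow by scaling. Let $a=\Phi(\lambda)$ be the positive root of $a^2+\mu a=\lambda$. Define measures on $\r$ by $\pi_0=0$ and
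\begin{equation}\label{iteration}
\pi_{n+1}(\d y)=\frac{\Pi_\xi(\d y)+(\pi_n*\tilde\pi_n)(\d y)}{\lambda/a+ae^{-y}},\qquad\text{where }\tilde\pi_n(\d y):=e^{-y}\pi_n(\d y).
\end{equation}

\begin{proposition}
The measures $\pi_n$ increase to a measure $\pi_\infty$ of mass less than $a$, and $\kappa(s)=a-\int e^{sy}\pi_\infty(\d y)$.
\end{proposition}

\begin{proof}
At the first jump of $\xi$, the value of $L$ is $\sup_{t\le{\mathbf e}_\lambda}\eta_t$, which is exponential of rate $a$. Up to that local time, $\xi^*$ is alive and equal to $0$. So its total rate of jumping and killing is at most $a$. We can therefore write $\kappa(s)=a-\int e^{sy}\pi^*(\d y)$ with a positive measure $\pi^*$ of mass $a-q$, which may have an atom at $0$.

For exponents of this form, \eqref{quadratic} says precisely that the measure is a fixed point of \eqref{iteration}. The iteration is monotone, so $\pi_n$ increases to a fixed point $\pi_\infty\le\pi^*$. This fixed point defines a killed L\'evy process satisfying \eqref{expmom} and \eqref{quadratic}. By Theorem \ref{thm_BM}, its exponent is $\kappa$.
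\end{proof}

\end{document}
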